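\documentclass[12pt]{amsproc}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[A probabilistic Levi theorem]{A probabilistic version of Levi's theorem for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $e(G)$, $c(G)$ and $d_k(G)$ be the probabilities that random elements satisfy $[x,y,y]=1$, $x^3=1$ and $[x_1,\dots,x_{k+1}]=1$, respectively. By Levi's theorem, if $e(G)=1$ or $c(G)=1$, then $d_3(G)=1$. We extend this to arbitrary values of the probabilities.\medskip

\noindent Theorem 1.1: Every finite group $G$ satisfies $d_3(G)\ge e(G)^{12}$ and $d_3(G)\ge c(G)^{20}$.
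\medskip

\noindent Theorem 1.2: If $e(G)\ge\epsilon>0$ or $c(G)\ge\epsilon>0$, then $G$ has a normal subgroup of $\epsilon$-bounded index which is nilpotent of class at most $9$.\medskip

For nilpotent groups of order prime to $3$ we also prove that $d_2(G)\ge e(G)^{12}$. In that case the class $9$ can be lowered to $4$, which is best possible.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group, and let $x,y,x_1,x_2,\dots$ be independent, uniformly distributed elements of $G$. We consider the probabilities
\begin{gather*}
e(G)=\pr([x,y,y]=1),\qquad c(G)=\pr(x^3=1),\\
d_k(G)=\pr([x_1,\dots,x_{k+1}]=1).
\end{gather*}
Thus $e(G)=1$ means that $G$ is a $2$-Engel group, and this holds in particular when $c(G)=1$. A classical theorem of Levi \cite{levi}, which goes back to Hopkins \cite{hopkins}, says that $2$-Engel groups are nilpotent of class at most $3$. Burnside \cite{burnside} had shown that the class is at most $2$ when there are no elements of order $3$.

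A quantity will be called $(a,b,\dots)$-bounded if it admits an upper bound that is a function of $a,b,\dots$ alone.

It is a basic problem to describe the finite groups in which a given law holds with probability at least $\epsilon>0$, with no restriction on the number of generators (see \cite[Question 1.2 and Section 13]{abgk}). P. M. Neumann \cite{neumann} solved it for the law $[x,y]=1$ and Mann \cite{mann} for $x^2=1$. In both cases there is a subgroup of class at most $2$ and $\epsilon$-bounded index. Eberhard and Shumyatsky \cite[Theorem 1.1]{ES} dealt with $[x,y,z]=1$. Their theorem, which we will use, states that if $d_2(G)\ge\epsilon$, then $G$ has a subgroup $H$ of class at most $4$ such that $[G:H]$ and $|\gamma_4(H)|$ are $\epsilon$-bounded.

Less is known about the two laws covered by Levi's theorem. If $c(G)$ or $e(G)$ is close enough to $1$, then it equals $1$ \cite{laffey1,laffey2,djmn}. Groups with many elements of a given prime order were studied by Mann and Mart\'inez \cite{MM}. A compact group in which $x^3=1$ holds with positive probability has an open $2$-Engel subgroup \cite[Corollary 4.5]{sae}, but this gives no bound for the index.

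Recently Putignano and Vannacci \cite[Question 1]{PV} asked for which words $w_1,w_2$ a positive lower bound for the probability of $w_1=1$ forces one for the probability of $w_2=1$, uniformly over all finite groups. They showed that this can fail even if the two laws are equivalent. Using the triangle removal lemma, they also bounded $e(G)$ from below in terms of $c(G)$, with a dependence of tower type. We answer their question for the pairs of words in Levi's theorem, and the bounds are polynomial.

\begin{theorem}\label{main}
Let $G$ be a finite group. Then
\begin{enumerate}[(i)]
\item $d_3(G)\ge e(G)^{12}$, and
\item $d_3(G)\ge c(G)^{20}$.
\end{enumerate}
\end{theorem}

Levi's theorem for finite groups is the case $e(G)=1$. The other end of the range leads to an analogue of Neumann's theorem for both laws. Note that the bound for the class does not depend on $\epsilon$.

\begin{theorem}\label{main2}
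Let $G$ be a finite group such that $e(G)\ge\epsilon>0$ or $c(G)\ge\epsilon>0$. Then $G$ has a normal subgroup of $\epsilon$-bounded index which is nilpotent of class at most $9$.
\end{theorem}

For nilpotent groups, Burnside's result also has a probabilistic form.

\begin{theorem}\label{main3}
Let $G$ be a finite nilpotent group of order prime to $3$. Then $d_2(G)\ge e(G)^{12}$. Hence, if $e(G)\ge\epsilon>0$, then $G$ has a subgroup $H$ of class at most $4$ such that $[G:H]$ and $|\gamma_4(H)|$ are $\epsilon$-bounded.
\end{theorem}

Our argument has a parallel in an idea of Detomi, Morigi and Shumyatsky \cite[Lemma 2.4 and Proposition 3.3]{DMS}. They showed that in Neumann's argument the conjugating elements need not form a subgroup: for an approximate subgroup $U$, the probability that $h$ commutes with an element of $U$ is controlled by the number of conjugates $h^u$ with $u\in U$. We work with a conjugacy class $U=g^G$, counting the $U$-conjugates with their multiplicities. Roughly speaking, each of the two laws forces a commutator $h$ to have few $U$-conjugates, and it also forces $[h,g]$ to have about as many conjugates in $G$ as $h$ has $U$-conjugates. Each of these statements holds only with small probability. We use positive definite functions to show that they often hold together.

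The next two propositions, both based on known groups, show that $d_3$ cannot be replaced by $d_2$ in Theorem \ref{main} and that the class $4$ in Theorem \ref{main3} is optimal.

\begin{proposition}\label{sharp1}
The free $r$-generator group $B$ of exponent $3$ satisfies $e(B)=c(B)=1$ and $d_2(B)\le 13/3^r$.
\end{proposition}

\begin{proposition}\label{sharp2}
For every prime $p$ and every $r\ge1$ there is a finite $p$-group $G$ with $e(G)\ge p^{-8}$ in which all subgroups of class at most $3$ have index at least $p^r$. If $p=3$, we can also require that $c(G)\ge3^{-5}$.
\end{proposition}

So the least class for which Theorem \ref{main2} holds lies between $4$ and $9$. We have not determined it, nor the best exponents in Theorem \ref{main}. We also do not know whether nilpotency is needed in Theorem \ref{main3}.

Section 2 collects the general inequalities that we need. The three theorems are proved in Section 3, and the two propositions in Section 4.

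\section{General comments on word probabilities}

We write $x^y=y^{-1}xy$, $x^{-y}=(x^y)^{-1}$ and $[x,y]=x^{-1}x^y=y^{-x}y$. Longer commutators are left-normed. The symbol $\E$ denotes an average, and subscripts on $\E$ and $\pr$ list the random variables when this is helpful. Unless otherwise stated, these are independent and uniform in the finite group $G$.

A function $f\colon G\to\mathbb C$ is \emph{positive definite} if the matrix $(f(a^{-1}b))_{a,b\in G}$ is Hermitian and positive semidefinite. Equivalently, $f$ is a sum of functions $g\mapsto\langle\rho(g)v,v\rangle$, where $\rho$ is an irreducible unitary representation. Characters are positive definite, and so are products and complex conjugates of positive definite functions.

Let $\PP$ be the set of positive definite functions on $G$ with values in $[0,\infty)$. Every $f\in\PP$ satisfies $f(g^{-1})=f(g)$. Let $\PP_2$ be the set of functions on $G\times G$ which belong to $\PP$ in each variable when the other one is fixed. Both sets are closed under products, under linear combinations with nonnegative coefficients, and under applying an automorphism of $G$ to a variable.

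Put
\[\nu(h)=|G|\,\pr_{x,y}([x,y]=h).\]
Since an element $u$ commutes with a random element of $G$ with probability $1/|u^G|$, we have
\begin{equation}\label{dk}
d_2(G)=\E_{h,g}\frac1{|[h,g]^G|},\qquad d_3(G)=\E_{h,g}\frac{\nu(h)}{|[h,g]^G|}.
\end{equation}

\begin{lemma}\label{examples}
The following functions of $g\in G$ belong to $\PP$.
\begin{itemize}
\item[(a)] $\pr_t(t,gt\in S)$ and $\pr_t(t,tg\in S)$, for any $S\subseteq G$. Both have average $(|S|/|G|)^2$.
\item[(b)] The indicator function of a subgroup.
\item[(c)] $\nu(g)$.
\item[(d)] $\E_x f([g,x])$, for any $f\in\PP$.
\end{itemize}
\end{lemma}
\begin{proof}
All these functions are nonnegative. At $g=a^{-1}b$ the functions in (a) take the values $\pr_t(a^{-1}t,b^{-1}t\in S)$ and $\pr_t(ta,tb\in S)$, which form Gram matrices. The value of the average is clear. Taking $S$ to be a subgroup gives (b). Part (c) follows from the Frobenius formula $\nu=\sum_\chi\chi/\chi(1)$, where $\chi$ runs over the irreducible characters.

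For (d), let $\rho$ be an irreducible unitary representation with character $\chi$. By Schur's lemma $\E_x\rho(g^x)$ is the scalar $\chi(g)/\chi(1)$. Therefore
\[\E_x\langle\rho(g^{-1}g^x)v,v\rangle=\frac{\chi(g)}{\chi(1)}\,\overline{\langle\rho(g)v,v\rangle},\]
which is a product of two positive definite functions.
\end{proof}

The one-variable case of the next lemma is standard. The two-variable case is similar to Lovett's observation that zero sets of multilinear maps are positively correlated \cite{lovett}.

\begin{lemma}\label{corr}
If $f,f'$ both belong to $\PP$, or both belong to $\PP_2$, then
\[\E(ff')\ge(\E f)(\E f').\]
\end{lemma}
\begin{proof}
Let $f,f'\in\PP$. The constant vector is an eigenvector of the matrix $(f(a^{-1}b))$. Replacing $f$ by $f-\E f$ changes the corresponding eigenvalue to $0$ and does not affect the orthogonal complement. Hence $f-\E f$ is positive definite. So is $(f-\E f)f'$, and therefore this function has nonnegative average.

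If $f,f'\in\PP_2$, then $\E_gf(h,g)$ and $\E_gf'(h,g)$ belong to $\PP$ as functions of $h$. Apply the first case in the variable $g$, and then in the variable $h$.
\end{proof}

For $S\subseteq G$ and $a,b\in G$, set
\[\beta_S(a,b)=\pr_t(t,\ at,\ tb^{-1},\ atb^{-1}\in S).\]

\begin{lemma}\label{box}
The function $\beta_S$ belongs to $\PP_2$, and $\E\beta_S\ge(|S|/|G|)^4$.
\end{lemma}
\begin{proof}
We have
\[\beta_S(a,b)=\pr_t(t,at\in S\cap Sb)=\pr_t(t,tb^{-1}\in S\cap a^{-1}S),\]
so $\beta_S\in\PP_2$ by Lemma \ref{examples} (a). The same lemma and convexity give
\[\E\beta_S=\E_b\left(\frac{|S\cap Sb|}{|G|}\right)^2\ge\left(\frac{|S|}{|G|}\right)^4.\qedhere\]
\end{proof}

We now turn to the conjugates of an element $h$ under a conjugacy class $U=k^G$. They correspond bijectively to the commutators $[h,u]$ with $u\in U$, and we record their multiplicities in the probability distribution
\[\sigma_{h,k}(v)=\pr_r([h,k^r]=v)\qquad(v\in G).\]
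We also put
\[\pi(h,g)=\pr_r(h^{g^r}=h^g),\qquad m(G)=\pr\big([[x_1,x_2],[x_3,x_4]]=1\big).\]
The following lemma is loosely analogous to \cite[Lemma 2.4]{DMS}.

\begin{lemma}\label{conj}
Let $G$ be a finite group.
\begin{itemize}
\item[(a)] The function $\nu(h)\pi(h,g)$ belongs to $\PP_2$ and has average $m(G)$.
\item[(b)] If $g\in k^G$, then $\pi(h,g)=\sigma_{h,k}([h,g])$.
\item[(c)] For all $h,k,u\in G$ we have $\E_s\,\sigma_{h,k}(u^s)\le1/|u^G|$.
\end{itemize}
\end{lemma}
\begin{proof}
The equality $h^{g^r}=h^g$ holds exactly when $h$ commutes with $gg^{-r}=[g^{-1},r]$. Thus
\[\pi(h,g)=\pr_r\big(h\in C_G([g^{-1},r])\big)=\pr_r\big([g^{-1},r]\in C_G(h)\big).\]
By Lemma \ref{examples} (b), the first expression belongs to $\PP$ as a function of $h$. By Lemma \ref{examples} (b) and (d), the second belongs to $\PP$ as a function of $g^{-1}$, and hence of $g$. Moreover, $\E_g\pi(h,g)$ is the probability that $h$ commutes with the commutator of two random elements. As $\nu\in\PP$, this proves (a).

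Part (b) is immediate from the definitions. In (c), the element $u^s$ is uniform in $u^G$, while the values of $\sigma_{h,k}$ add up to $1$.
\end{proof}

We will use the Cauchy--Schwarz inequality in the following form. If $\omega,t,t'$ are independent, with $t,t'$ uniform in $G$, then any maps $F,F_0$ satisfy
\begin{equation}\label{cs}
\pr\big(F(\omega,t)=F(\omega,t')\big)\ge\pr\big(F(\omega,t)=F_0(\omega)\big)^2.
\end{equation}

\begin{lemma}\label{metab}
Let $\phi\colon G\to G$ be any map, and suppose that
\[\pr_{h,g,x,t}\big([h,g]^{x^t}=[h,g^{\phi(x)}]\big)\ge\delta\ge0.\]
Then $m(G)\ge\delta^2$.
\end{lemma}
\begin{proof}
By \eqref{cs}, the equality $[h,g]^{x^t}=[h,g]^{x^{t'}}$ has probability at least $\delta^2$. The pair $(x^t,x^{t'})$ has the same distribution as $(z,z^r)$, with $z,r$ independent and uniform. So this probability is $\E_{h,g,z}\pi([h,g],z)$, which equals $m(G)$ by Lemma \ref{conj} (a).
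\end{proof}

\section{Proof of the main results}

In this section we write
\[Y_x=\{y\in G\mid[x,y,y]=1\},\qquad X=\{y\in G\mid y^3=1\}.\]
Since $[x,y]=y^{-x}y$, the set $Y_x$ consists of the elements $y$ that commute with $y^x$. By Lemma \ref{box} and convexity,
\begin{equation}\label{means}
\E_x\E\beta_{Y_x}\ge e(G)^4,\qquad\E\beta_X\ge c(G)^4.
\end{equation}

We need two preliminary results. The first one extracts a conjugacy between commutators from four solutions of either law. Part (a) is a local form of Sidki's identity $[h^\psi,g]=[h,g^\psi]$ for weakly commuting groups \cite{sidki}.

\begin{lemma}\label{ident}
Let $g,h,t,x\in G$.
\begin{itemize}
\item[(a)] If $t,\ ht,\ tg^{-1},\ htg^{-1}\in Y_x$, then $[h,g^x]=[h,g^{x^{-1}}]^{txt^{-1}}$.
\item[(b)] If $t,\ gt,\ th^{-1},\ gth^{-1}\in X$, then $[h,g]=[h^{-1},g^{-t}]^t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $\bar y=y^x$ and $k=g^{-1}$. By hypothesis we can set
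\[P=ht\,\bar h\bar t=\bar h\bar t\,ht,\qquad Q=tk\,\bar t\bar k=\bar t\bar k\,tk.\]
Then
\begin{align*}
htk\,\bar h\bar t\bar k&=(P\bar t^{-1}\bar h^{-1})\,k\bar h\,(k^{-1}t^{-1}Q)=P\,\bar t^{-1}[\bar h,g]\,t^{-1}Q,\\
\bar h\bar t\bar k\,htk&=(Pt^{-1}h^{-1})\,\bar kh\,(\bar k^{-1}\bar t^{-1}Q)=P\,t^{-1}[h,\bar g]\,\bar t^{-1}Q.
\end{align*}
These two elements are equal because $htk\in Y_x$. Cancel $P$ and $Q$, and multiply on the right by $t\bar t=\bar tt$. This gives $[\bar h,g]^{\bar t}=[h,\bar g]^t$. It remains to note that $[\bar h,g]=[h,g^{x^{-1}}]^x$ and $x\bar tt^{-1}=txt^{-1}$.

(b) Put $k=g^t$, so that $tk=gt$. If $u,uk\in X$, then
\[1=(uk)^3=u^3k^{u^2}k^uk=k^{u^{-1}}k^uk.\]
Since $X$ is closed under conjugation, this applies to $u=t$ and to $u=h^{-1}t$. We obtain $gk^t=k^{-1}=g^hk^{h^{-1}t}$, whence
\[[h,g]=g^{-h}g=(k^{h^{-1}}k^{-1})^t=[h^{-1},k^{-1}]^t.\qedhere\]
\end{proof}

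The second result is needed only for Theorem \ref{main2}. As in \cite{neumann,shalev,DMS}, we pass from the elements with few conjugates to the subgroup they generate. We write $[N,{}_iH]$ for $[N,H,\dots,H]$, with $H$ repeated $i$ times.

\begin{lemma}\label{gen}
Let $n\ge2$, and let $G$ be a finite group with $d_3(G)\ge\delta>0$. Let $N$ be generated by the elements having at most $n$ conjugates in $G$. Then $G$ has a normal subgroup $H$ of $(n,\delta)$-bounded index such that $[N,{}_5H]=1$.
\end{lemma}
\begin{proof}
Put $\theta=1/n!$, and let $\mathcal M$ be the family of subgroups $\langle a^G\rangle$ with $|a^G|\le n$. Then $N$ is the product of the members of $\mathcal M$, and $[G:C_G(M)]\le n!$ for each $M\in\mathcal M$.

We construct normal subgroups $P_1,P_2,\dots$ of $G$, writing
\[Q_j=P_1\cdots P_j,\qquad H_j=C_G(Q_j),\]
with $Q_0=1$ and $H_0=G$. If some $M\in\mathcal M$ satisfies $[M,{}_4H_{j-1}]\not\le Q_{j-1}$, choose one and put $P_j=[M,H_{j-1}]$. Otherwise stop. Since $P_j\le M\cap H_{j-1}$, subgroups $P_i$ and $P_j$ with $i\ne j$ commute elementwise, and
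\begin{equation}\label{chain}
[G:C_G(P_j)]\le n!,\qquad[H_{j-1}:H_j]\le n!,\qquad[P_j,{}_3H_{j-1}]\not\le Q_{j-1}.
\end{equation}
The $Q_j$ increase strictly, so the construction ends with some $Q_l$. For $H=H_l$ we have $[M,{}_4H]\le Q_l$ for all $M\in\mathcal M$, and so $[N,{}_5H]=1$. As $[G:H]\le(n!)^l$, it is enough to bound $l$.

By three applications of Lemma \ref{examples} (d), starting from the indicator of the trivial subgroup, the function $a\mapsto\pr_{x,y,z}([a,x,y,z]=1)$ belongs to $\PP$. Apply Lemma \ref{corr} to this function and the indicator of $Q_l$. We get
\begin{equation}\label{lower}
\pr_{a\in Q_l,\ x,y,z\in G}([a,x,y,z]=1)\ge\delta.
\end{equation}

Fix $x,y,z$ for the moment and write $\phi(a)=[a,x,y,z]$. Call the index $j$ \emph{active} for $(x,y,z)$ if $\phi(P_j)\not\subseteq Q_{j-1}$. We claim that, for active $j$, every fibre of the map $p\mapsto\phi(p)Q_{j-1}$ on $P_j$ has at most $(1-\theta)|P_j|$ elements. Indeed, $Z=Z(P_j)$ is normal in $G$ and has index at most $n!$ in $P_j$, and $\phi(pb)=\phi(p)\phi(b)$ for $p\in P_j$ and $b\in Z$. If $\phi(Z)\not\subseteq Q_{j-1}$, a fibre contains at most half of each coset of $Z$. Otherwise the map is constant on the cosets of $Z$. It is not constant on $P_j$, since $\phi(1)=1$, so each fibre misses a whole coset. This proves the claim.

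If the $p_j\in P_j$ are independent and uniform, then $a=p_1\cdots p_l$ is uniform in $Q_l$ and $\phi(a)=\phi(p_1)\cdots\phi(p_l)$. When $\phi(a)=1$, the coset $\phi(p_j)Q_{j-1}$ is determined by $p_{j+1},\dots,p_l$. Choosing $p_l,p_{l-1},\dots,p_1$ in this order, we deduce that
\begin{equation}\label{upper}
\pr_{a\in Q_l}(\phi(a)=1)\le(1-\theta)^{\alpha(x,y,z)},
\end{equation}
where $\alpha(x,y,z)$ is the number of active indices.

Next, let $C_1,C_2,C_3$ be any cosets of $H_{j-1}$. We show that $j$ is active for some triple in $C_1\times C_2\times C_3$. Define normal subgroups of $G$ by $Z_0=Q_{j-1}$ and $Z_{i+1}=\{g\in G\mid[g,H_{j-1}]\le Z_i\}$. An element which commutes modulo $Z_i$ with a whole coset of $H_{j-1}$ lies in $Z_{i+1}$. So, if there were no such triple, then for all $p\in P_j$, $x\in C_1$ and $y\in C_2$ we would obtain in turn $[p,x,y]\in Z_1$, $[p,x]\in Z_2$ and $p\in Z_3$. This contradicts \eqref{chain}.

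Whether $j$ is active depends only on $x,y,z$ modulo $H_j$. Hence the cosets of $x,y,z$ modulo $H_{j-1}$ determine which of $1,\dots,j-1$ are active. Given these cosets, $j$ is active with probability at least $[H_{j-1}:H_j]^{-3}\ge\theta^3$. Conditioning successively and using \eqref{lower} and \eqref{upper}, we find that
\[\delta\le\E_{x,y,z}(1-\theta)^{\alpha(x,y,z)}\le(1-\theta^4)^l.\]
Thus $l$ is $(n,\delta)$-bounded.
\end{proof}

We can now prove the theorems, each of which is recalled before its proof.
\medskip

{\bf Theorem \ref{main}.} {\it Let $G$ be a finite group. Then
\begin{enumerate}[(i)]
\item $d_3(G)\ge e(G)^{12}$, and
\item $d_3(G)\ge c(G)^{20}$.
\end{enumerate}}

\begin{proof}
(i) Let $h,g,x,t$ be independent and uniform, and put $k=g^{x^{-1}}$ and $s=txt^{-1}$. Then $(h,k,x,t)$ is uniform in $G^4$ and $(h,k,s)$ is uniform in $G^3$. Let $\mathcal A$ be the event that $t,ht,tg^{-1},htg^{-1}\in Y_x$. By \eqref{means} it has probability at least $e(G)^4$, and by Lemma \ref{ident} (a) it implies
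\begin{equation}\label{I}
[h,k]^s=[h,g^x]=[h,k^{x^2}].
\end{equation}
Lemma \ref{metab}, with $t^{-1}$ in place of $t$, gives $m(G)\ge e(G)^8$.

We estimate in two ways the quantity
\[\Sigma=\E_{x,h,g}\,\nu(h)\,\pi(h,g^x)\,\beta_{Y_x}(h,g)=\E_{x,h,g,t}\,\nu(h)\,\pi(h,g^x)\,1_{\mathcal A}.\]
For fixed $x$, the function $\nu(h)\pi(h,g^x)$ belongs to $\PP_2$ and has average $m(G)$, by Lemma \ref{conj} (a). So Lemmas \ref{corr} and \ref{box}, together with \eqref{means}, yield
\[\Sigma\ge m(G)\,e(G)^4\ge e(G)^{12}.\]
On the other hand, when $\mathcal A$ occurs we have $\pi(h,g^x)=\sigma_{h,k}([h,k]^s)$, by \eqref{I} and Lemma \ref{conj} (b). It follows from Lemma \ref{conj} (c) and \eqref{dk} that
\[\Sigma\le\E_{h,k,s}\,\nu(h)\,\sigma_{h,k}([h,k]^s)\le\E_{h,k}\frac{\nu(h)}{|[h,k]^G|}=d_3(G).\]

(ii) Let $h,g,t$ be independent and uniform, and put $k=g^t$, so that $(h,k,t)$ is uniform in $G^3$. Let $\mathcal B$ be the event that $t,gt,th^{-1},gth^{-1}\in X$. It has probability at least $c(G)^4$, and by Lemma \ref{ident} (b) it implies
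\begin{equation}\label{J}
[h,g]=[h,k^{t^{-1}}]=[h^{-1},k^{-1}]^t.
\end{equation}
By \eqref{cs}, applied with $\omega=(h,k)$, the equality
\[[h,k^{t^{-1}}]^{t^{-1}}=[h,k^{(t')^{-1}}]^{(t')^{-1}}\]
has probability at least $c(G)^8$. Write $t'=xt$. Then $(h,g,x,t)$ is uniform in $G^4$, and the equality reads $[h,g]^{x^t}=[h,g^{x^{-1}}]$. Hence $m(G)\ge c(G)^{16}$ by Lemma \ref{metab}.

Now consider
\[\Sigma'=\E_{h,g}\,\nu(h)\,\pi(h,g)\,\beta_X(g,h)=\E_{h,g,t}\,\nu(h)\,\pi(h,g)\,1_{\mathcal B}.\]
As in (i), we have $\Sigma'\ge m(G)\,c(G)^4\ge c(G)^{20}$. By \eqref{J} and Lemma \ref{conj} (b) and (c),
\[\Sigma'\le\E_{h,k,t}\,\nu(h)\,\sigma_{h,k}([h^{-1},k^{-1}]^t)\le\E_{h,k}\frac{\nu(h)}{|[h^{-1},k^{-1}]^G|}.\]
Since $\nu(h)=\nu(h^{-1})$, the last expression equals $d_3(G)$.
\end{proof}
\medskip

{\bf Theorem \ref{main2}.} {\it Let $G$ be a finite group such that $e(G)\ge\epsilon>0$ or $c(G)\ge\epsilon>0$. Then $G$ has a normal subgroup of $\epsilon$-bounded index which is nilpotent of class at most $9$.}

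\begin{proof}
Put $\delta=\epsilon^{20}$ and $n=\lceil2/\delta\rceil$, and let $N$ be generated by the elements with at most $n$ conjugates. By Theorem \ref{main},
\[\delta\le d_3(G)=\E_{x,y,z}\frac1{|[x,y,z]^G|}\le\pr([x,y,z]\in N)+\frac\delta2.\]
Thus $d_2(G/N)\ge\delta/2$. Apply \cite[Theorem 1.1]{ES} to $G/N$ and pass to the normal core. We obtain a normal subgroup $L$ of $\epsilon$-bounded index in $G$ such that $\gamma_5(L)\le N$. Let $H$ be the subgroup given by Lemma \ref{gen}. Then $L\cap H$ is normal, has $\epsilon$-bounded index, and satisfies
\[\gamma_{10}(L\cap H)\le[\gamma_5(L),{}_5H]\le[N,{}_5H]=1.\qedhere\]
\end{proof}
\medskip

{\bf Theorem \ref{main3}.} {\it Let $G$ be a finite nilpotent group of order prime to $3$. Then $d_2(G)\ge e(G)^{12}$. Hence, if $e(G)\ge\epsilon>0$, then $G$ has a subgroup $H$ of class at most $4$ such that $[G:H]$ and $|\gamma_4(H)|$ are $\epsilon$-bounded.}

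\begin{proof}
The second assertion follows from the first by \cite[Theorem 1.1]{ES}. For the first, we will show that the two equalities
\begin{equation}\label{two}
[h^x,a]=[h,a]^{x^{r_1}x^{r_2}},\qquad[h^{y^2},a]=[h,a]^{y^{r_3}}
\end{equation}
hold simultaneously with probability at least $e(G)^{12}$, where all seven variables are independent and uniform.

Set $\psi(h)=\pr_{k,t}(t,h^{-1}t\in Y_k)$. By Lemma \ref{examples} (a) we have $\psi\in\PP$ and $\E\psi\ge e(G)^2$. If $u\in Y_k$, then $[k,u]^{u^{-1}}=[k,u]$, that is, $k^{u^{-1}}=kk^{-u}k$. Therefore, if $t,h^{-1}t\in Y_k$, then
\[[h,k^{t^{-1}}]=k^{-t^{-1}h}k^{t^{-1}}=k^{-1}k^{h^{-1}t}k^{-t}k=[h^{-1},k^{-1}]^{tk}.\]
For fixed $h$ and random $k,t,x$, this equality holds for both $t$ and $xt$ with probability at least $\psi(h)^2$. Put $g=k^{t^{-1}}$ and $r=tk$. Then $(g,r,x)$ is uniform in $G^3$, and comparing the two equalities gives
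\begin{equation}\label{A}
\pr_{g,x,r}\big([h,g^{x^{-1}}]=[h,g]^{x^r}\big)\ge\psi(h)^2.
\end{equation}

For fixed $h,x,r$, let $\Theta(g)=[h,g^{x^{-1}}]\,[h,g]^{-x^r}$. In view of the identity $[h,ag]=[h,g][h,a]^g$, we have $\Theta(ag)=\Theta(g)$ if and only if
\[[h,a^{x^{-1}}]^{xgx^{-1}}=[h,a]^{gx^r}.\]
The left-hand side equals $[h^x,a]^{gx^{-1}}$. So this condition is the first equality in \eqref{two}, with $r_1=rg^{-1}$ and $r_2=g^{-1}$. Consequently the probability of that equality, for given $h$ and $a$, is
\[\lambda(h,a)=\E_{x,r}\,\pr_g\big(\Theta(ag)=\Theta(g)\big).\]
Apply Lemma \ref{examples} (a) to the fibres of $\Theta$. It shows that $\lambda(h,a)$ belongs to $\PP$ as a function of $a$ and, together with \eqref{A}, that
\[\E_a\lambda(h,a)\ge\E_{x,r}\,\pr_g(\Theta(g)=1)^2\ge\psi(h)^4.\]

Now use Lemma \ref{ident} (a) with $y,a,h^y$ in place of $x,h,g$, and take inverses. For given $h$ and $a$, the second equality in \eqref{two} has probability at least
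\[\mu(h,a)=\E_y\,\beta_{Y_y}(a,h^y).\]
Here $\mu\in\PP_2$ and $\E\mu\ge e(G)^4$. Applying Lemma \ref{corr} first in $a$ and then in $h$, we see that both equalities hold with probability at least
\[\E_{h,a}\,\lambda(h,a)\mu(h,a)\ge\E_h\big(\psi(h)^4\,\E_a\mu(h,a)\big)\ge(\E\psi)^4\,\E\mu\ge e(G)^{12}.\]

So far $G$ could be any finite group. Put
\[b=h^x,\qquad v=x^{-1}y^2,\qquad w=x^{-r_2}x^{-r_1}y^{r_3}.\]
Then \eqref{two} implies $[b^v,a]=[b,a]^w$. We claim that, for fixed $r_1,r_2,r_3$, the map $(x,y)\mapsto(v,w)$ is a bijection of $G\times G$. By induction on the class of $G$, two pairs with the same image have the form $(x,y)$ and $(xz_1,yz_2)$ with $z_1,z_2\in Z(G)$. Then $z_1^{-1}z_2^2=z_1^{-2}z_2=1$, so $z_2^3=1$. As $|G|$ is prime to $3$, we get $z_1=z_2=1$, as claimed.

It follows that $(a,b,v,w)$ is uniform in $G^4$. Therefore, by \eqref{dk},
\[e(G)^{12}\le\pr_{a,b,v,w}\big([b,a]^w=[b^v,a]\big)\le\E_{a,b}\frac1{|[b,a]^G|}=d_2(G).\qedhere\]
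\end{proof}

\section{The sharpness statements}

It remains to verify the two examples announced in the introduction.
\medskip

{\bf Proposition \ref{sharp1}.} {\it The free $r$-generator group $B$ of exponent $3$ satisfies $e(B)=c(B)=1$ and $d_2(B)\le 13/3^r$.}

\begin{proof}
By the theorem of Levi and van der Waerden \cite{LvdW}, $B$ is a finite $2$-Engel group, and the rule $[x,y,z]\mapsto xB'\wedge yB'\wedge zB'$ identifies $\gamma_3(B)$ with the third exterior power of $B/B'\cong\mathbb F_3^r$. So $d_2(B)$ is the probability that three vectors of $\mathbb F_3^r$ are linearly dependent. This is at most $(1+3+9)/3^r$.
\end{proof}

For the last proof we need Warning's second theorem \cite{warning}: if some polynomials over $\mathbb F_p$ have a common zero and their degrees add up to at most $D$, then their common zeros make up a proportion at least $p^{-D}$ of the whole space.
\medskip

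{\bf Proposition \ref{sharp2}.} {\it For every prime $p$ and every $r\ge1$ there is a finite $p$-group $G$ with $e(G)\ge p^{-8}$ in which all subgroups of class at most $3$ have index at least $p^r$. If $p=3$, we can also require that $c(G)\ge3^{-5}$.}

\begin{proof}
We use the groups of Eberhard and Shumyatsky \cite[Section 2]{ES}. Let $V=\mathbb F_p^{2r}$ and $f(u,v)=\sum_{i=1}^ru_iv_{r+i}$, so that both forms $f(u,v)\pm f(v,u)$ are nondegenerate. They construct a finite graded algebra
\[R=\mathbb F_p\oplus R_1\oplus R_2\oplus R_3\oplus R_4,\qquad R_1=V,\quad\dim R_4=1,\]
with a linear isomorphism $u\mapsto u^*$ from $R_1$ to $R_3$ such that
\[uvw=f(v,w)u^*+f(u,v)w^*\qquad(u,v,w\in R_1).\]
They prove that in the group $G=1+(R_1\oplus\dots\oplus R_4)$ every subgroup of class at most $3$ has index at least $p^{(2r-1)/2}$. Being a power of $p$, this index is at least $p^r$.

Let $1+x,1+y\in G$, and let $u,v$ be the components of $x,y$ in $R_1$. The element $[1+x,1+y,1+y]-1$ lies in $R_3\oplus R_4$. Its component in $R_3$ is
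\[uv^2-2vuv+v^2u=2f(v,v)u^*-\big(f(u,v)+f(v,u)\big)v^*.\]
Its component in $R_4$ is a single polynomial $F$ of degree at most $4$ in the coordinates of $x$ and $y$. So the commutator is trivial whenever
\[f(v,v)=f(u,v)+f(v,u)=F=0.\]
These equations hold at $x=y=0$, and Warning's theorem gives $e(G)\ge p^{-8}$.

If $p=3$, then $(1+x)^3=1+x^3$. The component of $x^3$ in $R_3$ is $2f(u,u)u^*$, and its component in $R_4$ is a polynomial of degree at most $3$. The same theorem gives $c(G)\ge3^{-5}$.
\end{proof}

\end{document}
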